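# Which mod-2 anomalies can $B_{\mu\nu}$ cancel in eight dimensions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the global anomalies of eight-dimensional gauge theories that can be canceled by an antisymmetric tensor field, for every compact connected gauge group $G$ and every Bianchi identity $dH=b\,p_1/2-X$. When $\pi_1(G)$ has no 2-torsion, the cancellable mod-2 anomalies are spanned by at most two explicit mod-2 indices. For these groups we classify the anomaly-free $\mathcal N{=}1$ supergravity theories. They form two families, whose levels follow the patterns of the Narain and the CHL vacua. We also obtain a constraint on the global form of $G$, and show that $dH\propto\operatorname{tr}F^2$ does not cancel all $Sp(n)$ anomalies, contrary to an earlier claim.

## 1 Introduction

In the Green–Schwarz mechanism [1], a field $B_{\mu\nu}$ with Bianchi identity $dH=\zeta$ removes a perturbative anomaly exactly when the anomaly polynomial is divisible by the four-form $\zeta$. For global anomalies [2] the test is harder to carry out, and it has usually required a new bordism computation for each gauge group and each $\zeta$.

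Eight-dimensional $\mathcal N{=}1$ supergravity is a natural place to look for a general answer, since its fermion anomalies are all global. The gauge algebras $\mathfrak{so}(2n+1)$ with $n\ge3$ and $\mathfrak f_4$ are excluded by an anomaly associated to $\pi_8(G)$ [3]. Lee and Yonekura [4] showed that the gravitino and the gauginos of every simple factor are anomalous, and that the $B$-field cancels these anomalies for simply-laced, simply-connected groups at odd level. They left open the CHL vacua, which contain $Sp(n)$ at level one and simply-laced factors at level two.

Saito and Tachikawa [5] then treated a single $Sp(n)$ with two Bianchi identities, $dH=q_1$ and $dH=p_1/2-q_1$. For the second they established the cancellation in the $Sp(8)$ vacuum. They noted that other coefficients of $p_1/2$ had not been studied.

Here we treat all compact connected $G$ and all
$$dH=\zeta:=b\lambda-X,\qquad \lambda=p_1/2,\quad b\in\mathbb Z,\quad X\in H^4(BG;\mathbb Z). \tag{1.1}$$
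Our results are the following.

- **Theorem A** gives the complete set of obstructions to imposing (1.1) on a nine-dimensional bordism class. This decides which global anomalies can be canceled.
- **Theorem B** expresses the obstructions as mod-2 Dirac indices when $\pi_1(G)$ has no 2-torsion.
- **Theorem C** classifies the anomaly-free supergravity theories with such gauge groups. Either all levels are odd, or all are $2$ mod $4$ apart from at most one symplectic factor. Its conditions are necessary for every compact connected $G$.
- **Theorem D** gives a further necessary condition when $\pi_1(G)$ has 2-torsion.

Theorem B confirms the result of [5] for $dH=p_1/2-q_1$ and corrects its result for $dH=q_1$. We support the correction by an elementary counterexample.

The paper is organized as follows. Sec. 2 sets up the problem, states Theorem A and compares it with earlier work. Sec. 3 states Theorem B and derives the physical consequences. The algebraic topology is in Sec. 4, where Theorems A and B are proved, and Sec. 5 lists what remains open. Two appendices supply facts about $BG$.

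## 2 Generalities

### 2.1 Global anomalies of fermions

We write $\Omega_n$ for spin bordism, $\tilde\Omega_n$ for its reduced version, and $K=K(\mathbb Z,4)$. A circle factor $S^1$ always has the periodic spin structure. A global anomaly in eight dimensions is a character of $\Omega_9(BG)$. We call it a mod-2 anomaly if it takes values in $\mathbb Z_2$.

The anomaly of a fermion coupled to a real bundle $E$ is the mod-2 index $\operatorname{ind}_2E$. If $E$ is pulled back from $N$ to $S^1\times N$, this is the ordinary index on $N$ modulo 2. We put $\underline E=E-\operatorname{rank}E$.

On a 9-manifold $M$, a class $a\in H^4(M;\mathbb Z)$ determines an $E_8$ bundle. Define $f(a)=\operatorname{ind}_2\underline{\mathbf{248}}$. This invariant detects $\tilde\Omega_9(K)=\mathbb Z_2$ [4, 6], and it is additive in $a$ by Sec. 4.1. On $S^1\times N$ it equals
$$f(a)=\int_N(6a^2-5\lambda a)\equiv\int_Na^2 \pmod 2. \tag{2.1}$$

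### 2.2 Condition for the anomaly cancellation

Let $\Omega^\zeta_9(BG)$ be the bordism group of spin manifolds with a $G$-bundle and a trivialization of $\zeta$. A class of $\Omega_9(BG)$ *lifts* if it comes from $\Omega_9^\zeta(BG)$. We use the criterion of [5, Secs. 2.3, 2.4]: an anomaly is canceled if and only if it vanishes on every class that lifts.

Take a closed spin 9-manifold with a bundle $P:M\to BG$. We shall see that the conditions
$$f(\zeta)=0,\qquad P_*(\zeta\cap[M])=0\in H_5(BG;\mathbb Z) \tag{2.2}$$
hold if and only if there is a spin bordism $W$, carrying a $G$-bundle and a map $a:W\to K$, from $(M,P,a=0)$ to $(M,P,a=\zeta)$.

Put $a'=\zeta-a$. Then $a$ vanishes on one end of $W$ and $a'$ on the other. For $c\in H^2(BG;\mathbb Z_2)$ and $s\in\mathbb Z_2$ we can therefore form
$$\theta_{c,s}(M,P)=\int_W\left(c\,a\,a'+s\,a\operatorname{Sq}^2a'\right)\in\mathbb Z_2. \tag{2.3}$$
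Let
$$S=\{(c,s)\ :\ cX+s\operatorname{Sq}^2X\text{ pairs to zero with }H_6(BG;\mathbb Z)\}.$$

**Theorem A.** *Let $G$ be compact and connected.*

1. *For even $b$, the class $[M,P]$ lifts if and only if (2.2) holds.*
2. *For odd $b$, each $\theta_{c,s}$ with $(c,s)\in S$ is independent of $W$ and is a homomorphism on the subgroup defined by (2.2). The class $[M,P]$ lifts if and only if (2.2) holds and all these $\theta_{c,s}$ vanish on it.*

### 2.3 Comparison to previous works

The invariant $f(\zeta)$ is the anomaly assigned to the $B$-field in [4]. The second condition in (2.2) corresponds to discrete Green–Schwarz couplings to classes in $H^5(BG;U(1))$. The secondary invariants (2.3) account for the extra cancellation found in [5] for $dH=\lambda-q_1$. Theorem A says that there is nothing else.

For $b=1$, $\Omega^\zeta_9$ is a twisted string bordism group. Such groups were computed for particular gauge groups by the Adams spectral sequence in [7, 8], and [5] relies on [7]. We compute only the image in spin bordism, which can be done uniformly. Our main inputs are Stong's results on $K$ [6] and the bilinear invariant $\int a\operatorname{Sq}^2a'$ used by Diaconescu, Moore and Witten [9].

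Tachikawa and Yamashita [10] showed that heterotic compactifications have no global anomalies, assuming the Segal–Stolz–Teichner conjecture. Our argument assumes neither that conjecture nor a string realization, and it gives necessary conditions as well as sufficient ones.

## 3 Eight-dimensional mod-2 anomalies

### 3.1 Anomalies of the fermions

**Notations.** Let $\tilde G=\prod_iG_i$ be the universal cover of $[G,G]$, with each $G_i$ simple. We call $G_i$ *symplectic* if $G_i=Sp(n_i)$, including $SU(2)$ and $Spin(5)$. Its fundamental representation is then denoted by $V_i$. The quaternionic Pontryagin classes are $q_1,q_2,\dots$, with $q_1=-c_2$.

Let $x_i\in H^4(BG_i;\mathbb Z)$ be the generator that restricts to $q_1$ on a long-root $SU(2)$. The *levels* $k_i$ are defined by $X|_{\tilde G}=\sum_ik_ix_i$.

Restricted to a maximal torus, $X$ is a Weyl-invariant integral quadratic form on the cocharacter lattice. It takes the value $k_i$ on the coroot of a long root of $G_i$. We say that $X$ is **split** if this form is a product of two linear forms modulo 2. The two linear forms may coincide or vanish.

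If $X$ is split, every factor of odd level is symplectic. Indeed, any other factor contains a long-root $SU(3)$. On its coroot lattice $X=k_i(m^2-mn+n^2)$, which is irreducible modulo 2 for odd $k_i$.

**Basic indices.** Let $\delta=\operatorname{ind}_2\mathbb R$. For quaternionic bundles $V$ and $V'$, the bundles $\wedge^2V$ and $V\otimes V'$ are real, and we put
$$g(V)=\operatorname{ind}_2\underline{\wedge^2V},\qquad h(V,V')=\operatorname{ind}_2(V\otimes V').$$
Then
$$g(V\oplus V')=g(V)+g(V')+h(V,V'). \tag{3.1}$$
On $S^1\times N$ the index theorem gives $g(V)\equiv\int_Nq_2(V)$ and $h(V,V')\equiv\int_Nq_1(V)q_1(V')$; see [5, Table 1]. For an $Sp(1)$ bundle, $g=0$.

The invariants $\delta$, $f(\lambda)$, $f(x_i)$, $g(V_i)$ with $n_i\ge2$, and $h(V_i,V_j)$ with $i<j$ are linearly independent. This follows from their values on $S^1\times N$:

| $N$ | nonzero invariants |
|---|---|
| Bott manifold ($\hat A=1$, $\lambda=0$) | $\delta$ |
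| $\mathbb{HP}^2$ | $f(\lambda)$ |
| $\mathbb{HP}^2$, tautological bundle in a long-root $SU(2)\subset G_i$ | $f(\lambda),\ f(x_i)$ |
| $S^4\times S^4$, unit instantons in $Sp(1)\times Sp(1)\subset Sp(n_i)$ | $g(V_i)$ |
| $S^4\times S^4$, unit instantons in $Sp(n_i)$ and $Sp(n_j)$ | $h(V_i,V_j)$ |

**Gravitational part.** The gravitino and the dilatino together couple to the rank-8 tangent bundle. Its index is $-1$ on $\mathbb{HP}^2$ and $248$ on the Bott manifold. These two manifolds times $S^1$ generate $\Omega_9(pt)$, so the combined anomaly is $f(\lambda)$.

**Gauge part.** On bundles over $S^9$, the adjoint representation is anomalous exactly for $Spin(2n+1)$ with $n\ge3$ and for $F_4$ [3]. For the other simple groups,
$$\operatorname{ind}_2\underline{\operatorname{adj}G_i}=\begin{cases}f(x_i)& G_i\text{ simply laced or }G_2,\\ f(x_i)+g(V_i)&G_i\text{ symplectic}.\end{cases} \tag{3.2}$$
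This restates [4, Table 1], and it can be checked on the generators found in Appendix A. The adjoint index on $\mathbb{HP}^2$ is $1$. On $S^4\times S^4$ it counts bifundamentals, of which there are two in $SU(4)$ and one in $Sp(n)$.

### 3.2 Anomaly cancellation

**Theorem B.** *Suppose that $\pi_1(G)$ has no 2-torsion. Then a mod-2 anomaly is determined by its pullback to $\tilde G$. The mod-2 anomalies canceled by (1.1) are spanned by*
$$\varphi=b\,f(\lambda)+\sum_ik_i\,f(x_i), \tag{3.3}$$
*together with*
$$\theta=g\Big(\bigoplus_{k_i\ \mathrm{odd}}V_i\Big)+\sum_i\Big\lfloor\frac{bk_i}2\Big\rfloor f(x_i) \tag{3.4}$$
*when $b$ is odd and $X$ is split. In all other cases they are spanned by $\varphi$ alone.*

The theorem applies to any fermion content. Let us compare it with the two cases of [5], where $G=Sp(n)$ with $n\ge2$.

**The case $dH=\lambda-q_1$.** The form $q_1=\sum_jt_j^2\equiv(\sum_jt_j)^2$ is split. Hence $f(\lambda)+f(q_1)$ and $g$ are canceled, in agreement with [5].

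**The case $dH=q_1$.** Only $f(q_1)$ is canceled. In [5, Sec. 4.2] it is claimed that $g$ is canceled as well. The following example shows directly that it is not.

Let $V$ be the tautological bundle of $\mathbb{HP}^2$, with $V\oplus V^\perp=\mathbb H^3$, and let $L$ be the Möbius line bundle on $S^1$. On $S^1\times\mathbb{HP}^2$ take the $Sp(3)$ bundle
$$V'=(V\otimes L)\oplus V^\perp. \tag{3.5}$$
It is trivial on a slice $\mathbb{HP}^2$, and restriction to the slice is an isomorphism on $H^4$. So $q_1(V')=0$, and the Bianchi identity can be solved.

In both $\wedge^2V'$ and $\operatorname{Sym}^2V'$, the only summand that depends on $L$ is $V\otimes V^\perp\otimes L=T\mathbb{HP}^2\otimes L$. Its mod-2 index is zero, since it is antiperiodic around $S^1$. With trivial $L$ its mod-2 index would be one, and $V'$ would be the trivial bundle. Therefore
$$g(V')=\operatorname{ind}_2\underline{\operatorname{Sym}^2V'}=1.$$
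The bundle reduces to $Sp(2)$ because $Sp(3)/Sp(2)=S^{11}$. Thus the gaugino anomaly survives for every $n\ge2$.

The gap in [5, Sec. 5.5] is that a class on the $E_2$ page of the Adams spectral sequence for $K(\mathbb Z,3)$ is taken to be represented by a manifold. A differential on that class is not excluded there.

### 3.3 $\mathcal N{=}1$ supergravity

The fermions are a gravitino, a dilatino and the gauginos. It does not matter whether the two graviphotons are counted in $r=\operatorname{rank}G$, since two neutral fermions have no anomaly. As $\dim G\equiv r$ mod 2, the total anomaly is
$$\mathcal A=f(\lambda)+r\,\delta+\sum_i\operatorname{ind}_2\underline{\operatorname{adj}G_i}. \tag{3.6}$$

**Theorem C.** *Suppose that $\pi_1(G)$ has no 2-torsion. Then $\mathcal A$ is canceled by (1.1) if and only if $b$ is odd, $r$ is even, and one of the following holds.*

- **(N)** *Every simple factor is simply laced or $G_2$, and has odd level.*
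- **(C)** *$X$ is split. At most one simple factor has odd level, and that factor is symplectic with $k_i\equiv b$ mod $4$. Every other factor is simply laced or $G_2$, with $k_i\equiv2$ mod $4$.*

*For arbitrary compact connected $G$ these conditions remain necessary.*

*Proof.* Every bundle over $S^9$ has $\zeta=0$. This excludes $F_4$ and $Spin(2n+1)$ with $n\ge3$. For the remaining groups, (3.2) gives
$$\mathcal A=f(\lambda)+r\,\delta+\sum_if(x_i)+\sum_{n_i\ge2}g(V_i).$$
We compare coefficients with Theorem B, using the linear independence shown above. The terms $f(\lambda)$ and $\delta$ force $b$ to be odd, $r$ to be even, and $\mathcal A$ to equal $\varphi$ or $\varphi+\theta$. The equation $\mathcal A=\varphi$ is condition (N).

The equation $\mathcal A=\varphi+\theta$ is available only for split $X$. Expand $\theta$ by (3.1).

- No $h(V_i,V_j)$ occurs in $\mathcal A$, so at most one level is odd.
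- The terms $g(V_i)$ require every $Sp(n_i)$ with $n_i\ge2$ to have odd level.
- The terms $f(x_i)$ require $k_i+\lfloor bk_i/2\rfloor$ to be odd, that is, $bk_i\equiv1$ or $2$ mod $4$.

Together these are equivalent to (C).

For arbitrary $G$ with maximal torus $T_G$, pull $\mathcal A$ and $X$ back along the multiplication map $\tilde G\rtimes T_G\to G$. The source has torsion-free fundamental group and the same levels, so the argument above applies to it. If the pullback of $X$ is split, restriction to $T_G$ shows that $X$ is split. ∎

**Comparison with string vacua.** The Narain vacua have $b=1$ and simply-laced factors at level one. They satisfy (N).

The CHL vacua also have $b=1$. Their gauge algebras consist of simply-laced factors at level two and at most one symplectic factor at level one [11, 12]. Their cocharacter lattice is the dual Mikhailov lattice $U(\tfrac12)\oplus U\oplus E_8$ [13], with
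$$X(v)=v\cdot v=mn+2m'n'+\sigma\cdot\sigma\equiv mn\pmod2,\qquad v=(m,n;m',n';\sigma).$$
So $X$ is split, and they satisfy (C). This proves the cancellation left open in [4] for the connected gauge group of every CHL vacuum with no 2-torsion in $\pi_1$, including its $U(1)$ factors.

Conversely, the anomaly alone forces this pattern of levels modulo 4. For $b=1$ it excludes, for example, $Sp(2)\times Sp(2)$ and $Sp(2)\times SU(3)$ at levels $(1,1)$, $E_8\times E_8$ at levels $(1,2)$, and any simple factor whose level is divisible by four.

### 3.4 Gauge groups with 2-torsion in $\pi_1$

**Theorem D.** *Let $b$ be odd, and let all simple factors of $G$ be simply laced with odd level. Let $v$ be a minuscule cocharacter representing an element of order two in $\pi_1(G)$. If $X(v)$ is odd, then $\mathcal A$ is not canceled.*

*Proof.* Each nonzero component of $v$ is the middle fundamental coweight of $A_{2m-1}$, the vector of $D_n$, a spinor of $D_{2m}$, or the minuscule coweight of $E_7$. Twice such a coweight is a sum of $m$, $2$, $m$ or $3$ orthogonal coroots, respectively.

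The diagonal of the corresponding commuting $SU(2)$'s has coroot $2v$. It therefore defines a homomorphism $\rho:SO(3)\to G$ with $\rho^*X=X(v)\,p_1$. Since $v$ is minuscule, the adjoint representation decomposes into triplets and singlets.

Consider $N=G_2/SO(4)$. Let $\pm u$ and $\pm w$ be the weights of the doublets of the long-root and short-root $SU(2)$. The tangent representation is $(\mathbf2,\mathbf4)$. Its weights $u\pm w$, $u\pm3w$ sum to twice the root $2u$, so $N$ is spin.

The bundle $\mathbf7=(\mathbf2,\mathbf2)+(\mathbf1,\mathbf3)$ is trivial on $N$, which gives $2u^2+6w^2=0$ rationally. For the $SO(3)$ bundle $E=(\mathbf1,\mathbf3)$ we obtain
$$\lambda=2u^2+10w^2=4w^2=p_1(E).$$
This holds integrally, because $\pi_1(N)=\pi_3(N)=0$ makes $H^4(N;\mathbb Z)$ torsion-free. We also have:

- $\int_N\lambda^2\equiv\chi(N)=3$ mod 2;
- $\hat A(N)=0$, by positive scalar curvature;
- $\operatorname{ind}\underline E=\frac1{12}\int_Np_1(E)\,(p_1(E)-\lambda)=0$.

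Hence $\mathcal A=1$ on $S^1\times N$ with the bundle $\rho(E)$.

It remains to show that this class lifts. It satisfies (2.2), since $\zeta=(b-X(v))\lambda$ is even and all data are pulled back from $N$. Choose a root $\alpha$ with $\alpha(v)=1$. By (B.1), $X(m\alpha^\vee+nv)\equiv m^2+mn+n^2$, so $X$ is not split. Appendix B then gives $S=0$, and the class lifts by Theorem A. ∎

At level one this excludes $SU(8)/\mathbb Z_2$, the semispin group $Spin(16)/\mathbb Z_2$, and $(E_7\times SU(2))/\mathbb Z_2$. All three satisfy the integrality condition $X(v)\in\mathbb Z$ of [14].

For $SU(2)^m/\mathbb Z_2$ with the diagonal $\mathbb Z_2$, the theorem strengthens $4\mid m$ to $8\mid m$. In F-theory this matches Nikulin's theorem that a nonempty even set of nodes on a K3 surface has 8 or 16 elements [15].

## 4 Determination of the map $\Omega_9^\zeta(BG)\to\Omega_9(BG)$

In this section $BG$ may be replaced by any simply connected complex $Y$ of finite type with a class $X\in H^4(Y;\mathbb Z)$. We take $K$ to be a topological Abelian group.

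### 4.1 Facts about $K(\mathbb Z,4)$

Stong [6] showed that $\tilde\Omega_n(K)=0$ for $n<4$, that
$$\tilde\Omega_n(K)=\mathbb Z,\ 0,\ 0,\ 0,\ \mathbb Z^2,\ \mathbb Z_2\qquad(n=4,\dots,9), \tag{4.1}$$
and that every $a\in H^4(W;\mathbb Z)$ on a closed spin 10-manifold satisfies
$$\int_Wa\operatorname{Sq}^2a=\int_Wa\operatorname{Sq}^2\lambda. \tag{4.2}$$
See [9] for (4.2) in this form.

For $c\in H^2(W;\mathbb Z_2)$ we also have
$$\int_Wc\,a^2=\int_Wc\,a\,\lambda. \tag{4.3}$$
To see this, note that by the Wu formula the right side is the integral of
$$\operatorname{Sq}^4(ca)=ca^2+\operatorname{Sq}^1c\operatorname{Sq}^3a+c^2\operatorname{Sq}^2a.$$
The second term is $\operatorname{Sq}^1(\operatorname{Sq}^1c\operatorname{Sq}^2a)$. The third is $\operatorname{Sq}^2(c^2a)+\operatorname{Sq}^1(a\,c\operatorname{Sq}^1c)$. Both integrate to zero on a spin manifold.

The space $K\wedge K$ is 7-connected, with $H_8=\mathbb Z$, $H_9=0$ and $H_{10}=\mathbb Z_2^2$. In its Atiyah–Hirzebruch spectral sequence, $d_2$ is dual to $\operatorname{Sq}^2(aa')=a'\operatorname{Sq}^2a+a\operatorname{Sq}^2a'$. It kills $E_{8,1}$ and $E_{8,2}$. As in [9], we find
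$$\tilde\Omega_9(K\wedge K)=0,\qquad\tilde\Omega_{10}(K\wedge K)=\mathbb Z_2,$$
the latter detected by $\int a\operatorname{Sq}^2a'$. The first equation implies that $f$ is additive.

The spectral sequence $\tilde H_p(Y;\tilde\Omega_q(K))\Rightarrow\tilde\Omega_{p+q}(Y\wedge K)$, together with (4.1) and $H_1(Y)=0$, gives
$$\tilde\Omega_9(Y_+\wedge K)\hookrightarrow\mathbb Z_2\oplus H_5(Y;\mathbb Z),\qquad \tilde\Omega_{10}(Y_+\wedge K)\twoheadrightarrow H_6(Y;\mathbb Z). \tag{4.4}$$
Here the map to $\mathbb Z_2$ is $f(a)$, and the maps to homology push forward the Poincaré dual of $a$. Since $Y\wedge K\wedge K$ is 9-connected, we also have
$$\tilde\Omega_{10}(Y_+\wedge K\wedge K)\cong\mathbb Z_2\oplus H_2(Y;\mathbb Z), \tag{4.5}$$
with components $\int_W a\operatorname{Sq}^2a'$ and $P_*(aa'\cap[W])$.

By the first map in (4.4), condition (2.2) says exactly that $[M,P,\zeta]=[M,P,0]$ in $\Omega_9(Y\times K)$. This is the existence of the bordism $W$ used in Sec. 2.2.

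### 4.2 An exact sequence

For a space or pair over $BSpin$, let $\mathcal M_n$ denote the bordism group of manifolds with a lift of the stable tangent bundle. Put $B=BSpin\times Y$, and let $Q$ be the homotopy fiber of $\zeta:B\to K$. Then $\mathcal M_n(B)=\Omega_n(Y)$ and $\mathcal M_n(Q)=\Omega^\zeta_n(Y)$. A class lifts if and only if its image in $\mathcal M_9(B,Q)$ vanishes.

Consider
$$j:B\times K\to B\times K\times K,\qquad(p,a)\mapsto(p,\,a,\,\zeta(p)-a),$$
and let $U\to B\times K$ be the homotopy pullback of $B\times(K\vee K)$ along $j$. Homotopy pullback preserves homotopy pushouts [16]. Hence $U$ is the homotopy pushout $B_0\cup_QB_1$ of the two copies $B_0=\{a=0\}$ and $B_1=\{a=\zeta\}$ of $B$. By excision,
$$\mathcal M_n(U,B_0)\cong\mathcal M_n(B_1,Q)=\mathcal M_n(B,Q).$$

The homotopy fiber of $K\vee K\to K\times K$ is the join $F=K(\mathbb Z,3)*K(\mathbb Z,3)$, which is 6-connected. The map $j$ is 3-connected. The homology of the mapping cone of
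$$(B\times K,\,U)\to(B\times K\times K,\,B\times(K\vee K))$$
is computed by a relative Serre spectral sequence with
$$E^2_{p,q}=H_p(B\times K\times K,\,B\times K;\,\tilde H_{q-1}(F)).$$
These groups vanish unless $p\ge4$ and $q\ge8$. The Thom isomorphism and the Hurewicz theorem for Thom spectra then give
$$\mathcal M_n(B\times K,U)\cong\tilde\Omega_n(Y_+\wedge K\wedge K)\qquad(n\le10).$$

The exact sequence of the triple $(B\times K,U,B_0)$ now reads
$$\tilde\Omega_{10}(Y_+\wedge K)\xrightarrow{\ \Phi\ }\tilde\Omega_{10}(Y_+\wedge K\wedge K)\xrightarrow{\ \partial\ }\mathcal M_9(B,Q)\to\tilde\Omega_9(Y_+\wedge K), \tag{4.6}$$
where $\Phi[W,P,a]=[W,P,a,\zeta-a]$.

The last map sends the class of $(M,P)$ to $[M,P,\zeta]-[M,P,0]$. So (2.2) is necessary for a lift. When it holds, the bordism $W$ defines an element $o(W)$ of $\mathcal M_{10}(B\times K,U)$, and $\partial o(W)$ is the class of $(M,P)$. By exactness, *the class lifts if and only if $o(W)$ vanishes in $\operatorname{coker}\Phi$.* The image of $o(W)$ in $\operatorname{coker}\Phi$ depends only on $[M,P]$ and is additive.

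### 4.3 The cokernel of $\Phi$

Let $e_1,e_2$ be the standard generators of $H^4(S^4\times S^4;\mathbb Z)$. For $z\in H_2(Y;\mathbb Z)=\pi_2(Y)$, take $W=S^2\times S^4\times S^4$. Map it to $Y$ by $z$ on the first factor, and set $a=e_1+e_2$. In the coordinates (4.5) its image under $\Phi$ is $(0,-2z)$.

So $\operatorname{coker}\Phi$ is a $\mathbb Z_2$-vector space. Its characters are the pairs $(c,s)$ for which the integral (2.3) vanishes on all closed $W$. By (4.2) and (4.3), that integral on a closed $W$ equals
$$\int_Wa\,\big(c+s\operatorname{Sq}^2\big)(\zeta+\lambda). \tag{4.7}$$

**Odd $b$.** Here $\zeta+\lambda\equiv X$ mod 2. By the surjection in (4.4), the integral (4.7) always vanishes if and only if $(c,s)\in S$.

**Even $b$.** Here $\zeta+\lambda\equiv\lambda+X$. First take $W=S^2\times\mathbb{HP}^2$, mapped to $Y$ by $z$, with $a=\lambda$. Then (4.7) equals $\langle c,z\rangle$, which forces $c=0$.

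Next take the hypersurface of bidegree $(1,1)$ in $\mathbb{CP}^2\times\mathbb{CP}^4$, with the constant map to $Y$ and $a=\lambda$. In terms of the hyperplane classes $t_1,t_2$, it has $w_2=0$, $w_4=t_1(t_1+t_2)$ and $w_6=t_1t_2(t_1+t_2)$. Thus
$$\int_W\lambda\operatorname{Sq}^2\lambda=\int_{\mathbb{CP}^2\times\mathbb{CP}^4}t_1^2t_2(t_1+t_2)^3=1,$$
which forces $s=0$. So $\Phi$ is onto for even $b$.

Together with Sec. 4.2, this proves Theorem A. ∎

It is clear from (2.3) that $\theta_{c,s}$ is natural under maps $Y'\to Y$, with $X$ and $c$ pulled back.

### 4.4 The secondary invariant on $S^1\times S^4\times S^4$

From now on $b$ is odd. Let $Y=S^4\times S^4$, with generators $x_1,x_2$ and $X=x_1+x_2$. Then $(0,1)\in S$. We claim that
$$\theta_{0,1}(S^1\times S^4\times S^4)=1, \tag{4.8}$$
where $P$ is the projection.

Let $(N,P,a)$ represent a class of $\Omega_8(Y\times K)$ whose product with $S^1$ bounds a spin manifold $W$ over $Y\times K$. Form the closed manifold $\hat W=W\cup(D^2\times N)$. It need not be spin, but the map to $B\times K$ extends over $D^2\times N$ by projection to $N$. Define
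$$\mu(N,P,a)=\int_{\hat W}a\operatorname{Sq}^2(\zeta-a).$$
Changing $W$ changes $\mu$ by an integral over a closed spin manifold, which vanishes by Sec. 4.3. If $(N,P,a)$ bounds $N'$, we may take $\hat W=\partial(D^2\times N')$, and then $\mu=0$. So $\mu$ is a homomorphism on the kernel of multiplication by $S^1$. By construction,
$$\theta_{0,1}(S^1\times N,P)=\mu\big([N,P,\zeta]-[N,P,0]\big).$$

Write $\langle u_1,u_2;a\rangle$ for $N=S^4\times S^4$ with $x_i$ pulled back to $u_i$, by a projection or a constant map. We have
$$\langle e_1,e_2;-e_1-e_2\rangle-\langle e_1,e_2;0\rangle=\langle e_1,0;-e_2\rangle+\langle0,e_1;-e_2\rangle+\langle0,0;-e_1-e_2\rangle. \tag{4.9}$$
Indeed, $\Omega_8(Y\times K)=\Omega_8(K)\oplus\Omega_4(K)^2\oplus\mathbb Z$ is torsion-free by (4.1), so it is detected by rational characteristic numbers. On both sides the Pontryagin classes vanish, and the integrals of $(x_1x_2,\,x_1a,\,x_2a,\,a^2)$ are $(0,-1,-1,2)$.

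In each term on the right of (4.9), the map to $Y$ factors through the first sphere. Let $E\to S^2$ be the sphere bundle of the rank-5 bundle with $w_2\ne0$. The complement of a neighborhood $D^2\times S^4$ of a fiber is spin. Its boundary is $S^1\times S^4$ with the periodic spin structure, because $E$ itself is not spin. The class $e_2$ extends to $\hat e\in H^4(E;\mathbb Z)$, and
$$\int_E\operatorname{Sq}^2\hat e=\int_Ew_2\,\hat e=1.$$

We can therefore take $\hat W=S^4\times E$ for all three terms. Since $H^4(\hat W)$ injects into $H^4(N)$, the extension of $\zeta$ is a multiple of $e_1$. Hence $\mu=\int_{\hat W}a\operatorname{Sq}^2\hat e$, which is the coefficient of $e_1$ in $a$ modulo 2. The three terms give $0$, $0$ and $1$. This proves (4.8).

### 4.5 The secondary invariant as a mod-2 index

Consider the universal case $Y=BSp(n)\times K$ with $n\ge2$. Let $V$ be the fundamental bundle, let $y$ be the class from $K$, and put $X=q_1+2y$. Then $H_5(Y;\mathbb Z)=0$ and $\operatorname{Sq}^2X=0$.

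By Appendix A and (4.4), the invariants $\delta,f(\lambda),f(q_1),g(V),f(y)$ form a basis of the mod-2 characters of $\Omega_9(Y)$. On the kernel of $f(\zeta)=f(\lambda)+f(q_1)$ we may therefore write
$$\theta_{0,1}=\epsilon_0\,\delta+\epsilon_1f(q_1)+\epsilon_2\,g(V)+\epsilon_3f(y).$$
Four evaluations fix the coefficients.

1. $S^1$ times the Bott manifold has $\zeta=0$. Hence $\epsilon_0=0$.
2. Equation (4.8) and naturality give $\epsilon_2=1$.
3. Let $V_1$ be the fundamental bundle of $BSp(1)$. The two maps $BSp(1)\to Y$ given by $(V,y)=(V_1\oplus V_1,0)$ and $(V,y)=(\text{trivial},q_1(V_1))$ both pull $X$ back to $2q_1(V_1)$. They therefore give the same $\theta_{0,1}$. Evaluate on $S^1\times(\mathbb{HP}^2\sqcup\mathbb{HP}^2)$, with $V_1$ tautological on one component and trivial on the other. This gives $\epsilon_3=\epsilon_2=1$.
4. On $S^1\times\mathbb{HP}^2$, take $V$ tautological, so that $q_1=\lambda$, and take $y=\frac{b-1}2\lambda$. Then $\zeta=0$, so $\epsilon_1\equiv\frac{b-1}2$.

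We conclude that
$$\theta_{0,1}=g(V)+f(y)+\tfrac{b-1}2f(q_1). \tag{4.10}$$

Suppose that all odd-level factors of $\tilde G$ are symplectic. Map $B\tilde G$ to $Y$ by $V=\bigoplus_{k_i\text{ odd}}V_i$ and $y=\sum_i\lfloor k_i/2\rfloor x_i$. The coefficient of $f(x_i)$ in (4.10) becomes $k_i/2$ for even $k_i$, and $\frac{k_i-1}2+\frac{b-1}2$ for odd $k_i$. Both are congruent to $\lfloor bk_i/2\rfloor$ modulo 2. So $\theta_{0,1}$ on $B\tilde G$ is given by (3.4).

*Proof of Theorem B.* We localize at 2. By Appendix A, $H_5(BG;\mathbb Z)=0$ and $\Omega_9(B\tilde G)\to\Omega_9(BG)$ is onto. This gives the first assertion, and it reduces (2.2) to the vanishing of $\varphi=f(\zeta)$. For even $b$, Theorem A completes the proof.

Let $b$ be odd. The kernel of $\varphi$ for $\tilde G$ maps onto the kernel of $\varphi$ for $G$. Since $H^2(B\tilde G;\mathbb Z_2)=0$, naturality shows that every $\theta_{c,0}$ vanishes and that every $\theta_{c,1}$ pulls back to (3.4). By Appendix B, $S$ contains a pair $(c,1)$ exactly when $X$ is split.

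Finally, $\Omega_9(BG)=\ker\varphi\oplus\mathbb Z_2$, where the second summand is generated by $S^1\times\mathbb{HP}^2$ with the trivial bundle. Extending $\theta_{c,1}$ by zero on this summand gives an anomaly of $G$ whose pullback is $\theta$. By Theorem A, the classes that lift form the common kernel of $\varphi$ and, when present, $\theta$. ∎

## 5 Conclusions and discussions

We determined which nine-dimensional bordism classes are compatible with a given Bianchi identity, for all compact connected gauge groups. Besides the primary obstructions there are secondary ones, which exist only when the coefficient of $p_1/2$ is odd. In supergravity with no 2-torsion in $\pi_1(G)$, the primary obstruction cancels the anomaly of theories of Narain type, and the secondary one is what the CHL type requires in addition.

Two cases remain open. When $\pi_1(G)$ has 2-torsion, Theorem A still gives the exact criterion. However, we have not expressed all its invariants as Dirac indices, so Theorems C and D are only necessary conditions there. We have also not treated disconnected gauge groups.

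Our exclusions concern cancellation by the $B$-field alone. Additional topological degrees of freedom can cancel more, as in the vacua with $b=0$ discussed in [4]. In the other direction, some theories that pass our test are excluded by other arguments, such as those on the rank [17] and on $G_2$ [18].

## Appendix A: Generators of $\Omega_9(BG)$

Everything in this appendix is localized at 2.

**Simple groups.** For $SU(n)$ and $Sp(n)$, the classifying space has only even cells. The groups $\tilde\Omega_5$, $\tilde\Omega_7$ and $\tilde\Omega_9$ then come from the row $q=1$ of the Atiyah–Hirzebruch spectral sequence. They are subgroups of the duals of the $\operatorname{Sq}^2$-cohomology in degrees 4, 6 and 8.

For $SU(n)$ we have $\operatorname{Sq}^2c_2=c_3$, $\operatorname{Sq}^2c_3=0$ and $\operatorname{Sq}^2c_4=c_5$. For $Sp(n)$, $\operatorname{Sq}^2$ vanishes. So $\tilde\Omega_7=0$, and $\tilde\Omega_5=0$ unless the group is symplectic.

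In degree 8 the $\operatorname{Sq}^2$-cohomology is spanned by $x_i^2$, together with $c_4$ for $SU(4)$ and $q_2$ for $Sp(n\ge2)$. Hence $\tilde\Omega_9$ is generated by $S^1\times\mathbb{HP}^2$ with its tautological bundle and, in these two cases, by $S^1\times S^4\times S^4$ with unit instantons in $SU(2)\times SU(2)$.

For every other simple $G_i$, the groups $\pi_4$, $\pi_5$ and $\pi_6$ vanish at 2. The fiber $F_i$ of $x_i:BG_i\to K$ is thus 7-connected, and $\tilde\Omega_5=\tilde\Omega_7=0$ by (4.1). The relative spectral sequence of this fibration shows that $\Omega_{10}(K,BG_i)$ is generated by $\tilde\Omega_9(F_i)=\pi_9(F_i)$. Hence $\tilde\Omega_9(BG_i)$ is generated by $S^1\times\mathbb{HP}^2$ and by bundles over $S^9$.

In all cases $H_5(BG_i;\mathbb Z)=0$. For $q\le7$ we have $\tilde\Omega_q(B\tilde G)=\bigoplus_i\tilde\Omega_q(BG_i)$, since $BG_i\wedge BG_j$ is 7-connected.

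**Abelian factors.** Suppose that $\pi_1(G)$ has no 2-torsion. Passing to a cover of odd degree does not change the 2-local homology of $BG$. We may therefore assume $G=\tilde G\rtimes T$, where $T$ is a subtorus of the maximal torus. Then $B\tilde G\to BG\to BT$ is a fibration with a section, and its Serre spectral sequence gives $H_5(BG;\mathbb Z)=0$. We show that $\Omega_9(B\tilde G)\to\Omega_9(BG)$ is onto.

For any $w\in H^2(BT;\mathbb Z_2)$, the differential $\operatorname{Sq}^2+w$ on $H^*(BT;\mathbb Z_2)$ has no cohomology in positive degrees. To see this, choose coordinates in which $w$ is zero or a coordinate. The Künneth formula reduces the claim to the one-variable differentials $t^m\mapsto m\,t^{m+1}$ and $t^m\mapsto(m+1)t^{m+1}$, where it is immediate. In particular $\tilde\Omega_9(BT)=0$.

Now consider
$$H_p(BT;\tilde\Omega_q(B\tilde G))\Rightarrow\Omega_{p+q}(BG,BT).$$
In total degree 9, the only term with $p>0$ is $E^2_{4,5}$. It has one summand for each symplectic factor $G_i$.

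The torus $T$ normalizes a long-root $SU(2)\subset G_i$. The map $S^4=\Sigma SU(2)\to BG_i$ is then $T$-equivariant, and it is an isomorphism on $\tilde\Omega_q$ for $q\le6$. It induces a map from the Thom space of $L_i\oplus\mathbb R^2$ over $BT$ to $BG/BT$, where $L_i$ is the line bundle of the root.

By naturality, the differentials $E^2_{6,4}\to E^2_{4,5}\to E^2_{2,6}$ preserve the $i$-th summands. On those summands they are dual to $\operatorname{Sq}^2+c_1(L_i)$, the first being composed with the surjective reduction modulo 2. This sequence is exact by the observation above. So $E^3_{4,5}=0$, which proves the surjectivity.

## Appendix B: The splitting condition

Let $T_G$ be a maximal torus, so that $H^*(BT_G;\mathbb Z_2)=\mathbb Z_2[t_1,\dots,t_r]$.

**If $X$ is not split, then $S=0$.** This holds for every compact connected $G$. A pair $(c,s)\in S$ satisfies $cX+s\operatorname{Sq}^2X=0$ in the polynomial ring. Writing $X=\sum_{i\le j}a_{ij}t_it_j$, we have
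$$\operatorname{Sq}^2X=\sum_{i<j}a_{ij}(t_i^2t_j+t_it_j^2),$$
which vanishes at every point of $\mathbb Z_2^r$.

Suppose that $s=1$. If $c=0$, then $a_{ij}=0$ for all $i<j$, and $X$ is a square. If $c\neq0$, then $cX$ vanishes as a function, so $X$ vanishes on the affine hyperplane $c=1$. Choose coordinates with $c=t_1$, and write
$$X=a_{11}t_1^2+t_1\,\ell(t_2,\dots,t_r)+X'(t_2,\dots,t_r).$$
The vanishing at $t_1=1$ gives $a_{11}=0$ and $X'=\ell$ as functions. A quadratic form over $\mathbb Z_2$ is determined by its values, so $X'=\ell^2$ and $X=\ell\,(t_1+\ell)$. In both cases $X$ would be split.

Hence $s=0$ and $cX=0$. Since $X\ne0$, the class $c$ vanishes on $BT_G$. Then $c=0$, because $\pi_1(T_G)\to\pi_1(G)$ is onto.

**If $X$ is split and $\pi_1(G)$ has no 2-torsion, then $S$ contains a pair $(c,1)$.** Write $X\equiv\ell\ell'$. Put $c=0$ if $\ell$ and $\ell'$ are linearly dependent, and $c=\ell+\ell'$ otherwise. In either case $\operatorname{Sq}^2X=cX$ on $BT_G$.

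We first check that $c$ comes from $BG$. Weyl invariance gives
$$X(v+\alpha^\vee)-X(v)-X(\alpha^\vee)=X(\alpha^\vee)\,\alpha(v). \tag{B.1}$$
Let $\ell$ and $\ell'$ be independent. If $X(\alpha^\vee)$ is odd, then $\ell(\alpha^\vee)=\ell'(\alpha^\vee)=1$. If it is even, (B.1) gives $\ell(\alpha^\vee)\ell'+\ell'(\alpha^\vee)\ell=0$, so both values vanish. Thus $c$ vanishes on all coroots, and it lies in $\operatorname{Hom}(\pi_1(G),\mathbb Z_2)=H^2(BG;\mathbb Z_2)$.

It remains to show that $H^6(BG;\mathbb Z_2)\to H^6(BT_G;\mathbb Z_2)$ is injective. As in Appendix A, take $G=\tilde G\rtimes T$. In degrees at most 6, $H^*(B\tilde G;\mathbb Z_2)$ has a basis consisting of $1$, the $x_i$, and the $\operatorname{Sq}^2x_i$ for non-symplectic $G_i$. These stay independent on the maximal torus of $\tilde G$, as one sees on long-root $SU(2)$ and $SU(3)$ subgroups.

Compare the Serre spectral sequences of $BG\to BT$ and $BT_G\to BT$. The map on $E_2$ is injective in the rows $q\le6$, and the second spectral sequence collapses. So the map on $E_\infty$ is injective in total degree 6. Therefore $\operatorname{Sq}^2X=cX$ holds on $BG$, and $(c,1)\in S$.
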